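\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ck}{\vec{C}_k}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Orientations with no directed $k$-cycles]{The number and typical structure of orientations of random graphs with no directed $k$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\ge4$ and $n^{-1+1/(k-1)}\ll p\le(\log n)^{-400k}$, we show that $G(n,p)$ typically has $2^{(1+O(\log k/k))np^{-1/(k-2)}}$ orientations with no directed cycle of length $k$. The exponent was previously known up to polylogarithmic factors. For large $k$ we also show that almost every such orientation is close to a linearly ordered sequence of quasirandom blocks of equal size.
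\end{abstract}

\maketitle

\section{Introduction}

Given a graph $G$ and an oriented graph $\vec H$, let $D(G,\vec H)$ be the number of ways to direct the edges of $G$ without creating a copy of $\vec H$. In 1974, Erd\H{o}s~\cite{Er} asked how large this number can be when $G$ has $n$ vertices. For large $n$, the exact answer was found by Alon and Yuster~\cite{AY} for tournaments, and by Buci\'c, Janzer and Sudakov~\cite{BJS} for odd cycles.

Write $\Ck$ for the directed cycle of length $k$. The problem for the random graph $G(n,p)$ was introduced by Allen, Kohayakawa, Mota and Parente~\cite{AKMP}, who showed that $\log D(G(n,p),\Ck)$ becomes negligible compared with the number of edges once $p\gg n^{-1+1/(k-1)}$. Collares, Kohayakawa, Morris and Mota~\cite{CKMM} gave a lower bound in this range, and matched it up to polylogarithmic factors for $k=3$. Campos, Collares and Mota~\cite{CCM} did the same for every $k$.

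\begin{theorem}[\cite{CCM}]\label{thm:old}
If $k\ge3$ and $p\gg n^{-1+1/(k-1)}$, then with high probability $\log D(G(n,p),\Ck)$ equals $np^{-1/(k-2)}$ up to a factor polylogarithmic in $n$.
\end{theorem}

They conjectured that the true order is $np^{-1/(k-2)}+n\log n$. The typical structure of these orientations was asked about in~\cite{CKMM}, for $k=3$. The lower bound there is obtained by placing the vertices on a line, directing long edges forwards, and directing most short edges freely.

We determine both the leading constant and the typical structure, asymptotically in~$k$. Our results hold in the range
\begin{equation}\label{eq:range}
n^{-1+1/(k-1)}\ll p\le(\log n)^{-400k}.
\end{equation}

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ such that, if $k\ge4$ is fixed and $p$ satisfies~\eqref{eq:range}, then with high probability
\[
k^{-C/k}\cdot\frac{n}{p^{1/(k-2)}}\le\log_2D\big(G(n,p),\Ck\big)\le k^{C/k}\cdot\frac{n}{p^{1/(k-2)}}.
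\]
\end{theorem}

The two bounds differ by a factor $1+O(\log k/k)$. In particular, the conjecture of~\cite{CCM} holds for every $k\ge4$ in the range~\eqref{eq:range}, where the term $n\log n$ is negligible.

Our second theorem shows that a typical orientation does not look the same at all points of the line, as the construction of~\cite{CKMM} might suggest. It breaks into blocks of a definite size, with sharp boundaries between them. We write $\vec e(X,Y)$ for the number of arcs from $X$ to $Y$.

\begin{theorem}\label{thm:structure}
For every $\eps>0$ there is $k_0$ such that the following holds. Fix $k\ge k_0$, let $p$ satisfy~\eqref{eq:range}, and put $s=2p^{-(k-1)/(k-2)}$. With high probability, all but an $o(1)$ proportion of the $\Ck$-free orientations of $G(n,p)$ admit a vertex partition $V_0\cup V_1\cup\dots\cup V_q$ such that
\begin{enumerate}[$(i)$]
\item $|V_0|\le\eps n$, and $(1-\eps)s\le|V_i|\le(1+\eps)s$ for every $i\ge1$;
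\item $\sum_{1\le i<j\le q}\vec e(V_j,V_i)\le\eps np^{-1/(k-2)}$;
\item $\big|\vec e(X,Y)-p|X||Y|/2\big|\le\eps ps^2$ for every $i\ge1$ and all $X,Y\subset V_i$.
\end{enumerate}
\end{theorem}

There are about $np^{-1/(k-2)}$ arcs inside the blocks, and far more between them. So the backward arcs in $(ii)$ are few even compared with the former. The structure in Theorem~\ref{thm:structure} is a sparse version of the random blow-up of a transitive tournament, which Linial and Morgenstern~\cite{LM} introduced in an extremal problem on short cycles; see also~\cite{CGKN}.

The upper bound has three main steps. First, we show that the neighbourhood of a single well-chosen vertex determines a cut with very few backward arcs. Repeated cutting reduces the problem to sets of size $k^{O(1)}s$. Second, we approximate the orientation of each such set by a weighted tournament, and prove that this tournament has few directed $k$-cycles. Third, we find the largest possible entropy of such a tournament, and describe the tournaments that nearly attain it.

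\section{Outline of the proof}\label{sec:outline}

Throughout the paper we put
\[
\ell=k-2,\qquad\Delta=p^{-1/\ell},\qquad\sigma=\Delta/p=\Delta^{\ell+1}.
\]
Thus~\eqref{eq:range} gives $\sigma=o(n)$ and $\Delta\ge(\log n)^{400}$. Our aim is to show that there are about $2^{n\Delta}$ orientations, and that they consist of blocks of size about $2\sigma$.

\subsection{The approach in~\cite{CCM}}
For an oriented graph $\vec H$, let $\vec H^\ell$ be the digraph with an arc $uv$ whenever $\vec H$ contains a directed path of length $\ell$ from $u$ to $v$. A \emph{link} of $\vec H$ is a pair $(A,B)$ of disjoint vertex sets with no arc of $\vec H^\ell$ from $A$ to $B$. When a vertex is added to $\vec H$ without creating a $\Ck$, its out- and in-neighbourhoods form a link.

We use two ideas from~\cite{CCM}. One is to study links by applying the container method of Kleitman and Winston~\cite{KW} to $\vec H^\ell$. The other is to bound the expected number of orientations, so that the random graph can be exposed and oriented in stages.

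\subsection{Blocks}
Divide the vertices into blocks of size $2\sigma$, and direct all edges between blocks forwards. Every directed cycle then lies inside a block. An edge inside a block lies in about $2^{k-2}$ cycles of length $k$ there, and a random orientation makes each of them directed with probability $2^{1-k}$. Shrinking the blocks by a factor $1-O(\log k/k)$ makes directed $k$-cycles rare. We can then orient almost all of the roughly $n\Delta$ edges inside blocks freely.

\subsection{Sketch of the upper bound}
The containers $X\supset A$ and $Y\supset B$ of a typical link cover almost all vertices and barely overlap. Since there are few paths from $X$ to $Y$, there are also very few arcs from $X$ to most of $Y$. This gives the required cut. Cutting repeatedly produces sets of size at most $k^{150}\sigma$, which we call windows.

In each window, weak regularity gives a matrix $W$ with $W(x,y)+W(y,x)=1$ that approximates the orientation. We prove that $\tr W^k\le k^{O(1)}\sigma^k$. A bound of this form, with an unspecified constant depending on $k$, is a case of the K\L R conjecture~\cite{KLR}, which was proved in~\cite{BMS,ST}. We need the constant to be $e^{o(k)}$, and we obtain this by a direct argument.

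It follows that the symmetric matrix with entries $\sqrt{W(x,y)W(y,x)}$ has norm at most $(1+O(\log k/k))\sigma$. The binary entropy function satisfies $h(w)\le2\sqrt{w(1-w)}$, so this bounds the number of orientations. Equality holds only for $w\in\{0,1/2,1\}$, which is the starting point for Theorem~\ref{thm:structure}.

\section{The main results}\label{sec:main}

In this section we state four propositions and deduce Theorems~\ref{thm:count} and~\ref{thm:structure} from them. From now on $k\ge4$ is fixed, $p$ satisfies~\eqref{eq:range}, $n$ is large, $G=G(n,p)$, and all graphs have their vertices in $[n]$. Constants implied by $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $n\to\infty$ with the other parameters fixed. We omit floors and ceilings, and $\log$ is the natural logarithm. We write $e(X,Y)$ for the number of adjacent ordered pairs in $X\times Y$.

\begin{definition}
A graph is \emph{uniform} if all vertex sets $X,Y$ satisfy
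\[
\big|e(X,Y)-p|X||Y|\big|\le\frac{p|X||Y|}{\log n}+(|X|+|Y|)\log^3n.
\]
It is \emph{$L$-good} if it is uniform and, in each of its orientations,
\begin{equation}\label{eq:good}
\vec e(X,Y)\le L|Y|+\Delta^{1/2}|X|\qquad\text{whenever }|X|\le\Delta^{\ell-3/4}.
\end{equation}
\end{definition}

Both properties pass to induced subgraphs. In a uniform graph, every set $X$ of size at least $\sigma$ spans $(1+o(1))p|X|^2/2$ edges. Hence, for any orientation, any set $Y$ and any $d\ge\Delta$,
\begin{equation}\label{eq:lowdeg}
\big|\{y\in Y:d^+(y,Y)<d\}\big|\le(2+o(1))d/p,
\end{equation}
and the same holds for in-degrees. The next lemma uses the deletion method of R\"odl and Ruci\'nski~\cite{RR}.

\begin{lemma}\label{lem:pseudo}
Every uniform graph is $(2\log^3n)$-good. With high probability $G$ is uniform, and every set $U$ with $\sigma\le|U|\le\Delta^{1/8}\sigma$ has a subset $U'$ such that $|U\setminus U'|\le\Delta^{-1/4}|U|$ and $G[U']$ is $1$-good.
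\end{lemma}

\begin{proof}
The first statement holds because $p|X|\le\Delta^{-3/4}$ in~\eqref{eq:good}. Uniformity of $G$ follows from Chernoff's inequality and a union bound.

Fix $U$ and put $m=|U|$. A \emph{configuration} consists of sets $X,Y\subset U$ with $1\le|X|\le\Delta^{\ell-3/4}$, and an oriented graph formed by $f\ge\max\{2|Y|,\Delta^{1/2}|X|\}$ arcs from $X$ to $Y$. It is \emph{present} if all its arcs are edges of $G$. A violation of~\eqref{eq:good} with $L=1$ gives a present configuration, by discarding the vertices of $Y$ that receive at most one arc.

We have $\sum_{y\le f/2}\binom my\le e^f\max\{1,m/f\}^{f/2}$. So the expected number of present configurations with $|X|=x$ and $f$ arcs is at most
\[
m^x\sum_{y\le f/2}\binom my\binom{xy}{f}p^f\le m^x\Big(e^4(px)^2\max\{1,m/f\}\Big)^{f/2}\le e^{-3f}.
\]
Here we used $m^x\le e^f$, $px\le\Delta^{-3/4}$ and $m(px)^2/f\le pm\cdot px\cdot\Delta^{-1/2}\le\Delta^{-1/8}$. The sum over $f$ is at most $\exp(-2\Delta^{1/2}x)$.

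While the remaining part of $U$ contains a present configuration, delete its set $X$. The configurations used are edge-disjoint. The expected number of sequences of edge-disjoint present configurations with $\sum|X|=j$ is at most $2^j\exp(-2\Delta^{1/2}j)$. Thus we delete more than $\Delta^{-1/4}m$ vertices with probability at most $n^{-2m}$, and a union bound over $U$ completes the proof.
\end{proof}

Put $K_0=k^{150}$. A \emph{window} is a set $U$ with $\sigma\le|U|\le K_0\sigma$, and a \emph{chain} is a sequence of disjoint windows. The first proposition reduces our problem to windows.

\begin{prop}\label{prop:chain}
With high probability, one can assign a chain $\cU(\vec G)=(U_1,\dots,U_q)$ to each $\Ck$-free orientation $\vec G$ of $G$ so that
\begin{enumerate}[$(i)$]
\item each $G[U_i]$ is $1$-good, and the windows cover all but $O(n/k)$ vertices;
\item $\sum_{i<j}\vec e(U_j,U_i)=O(n\Delta/k)$.
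\end{enumerate}
The assignment also has the following property.
\begin{enumerate}
\item[$(iii)$] Fix in advance a number $N$ and, for each chain $\cU$, a family $\cF(\cU)$ of oriented graphs that contains at most $N$ orientations of any one graph. Then, with high probability, at most $N\cdot2^{O(n\Delta/k)}$ of the orientations $\vec G$ satisfy $\vec G[U_1]\cup\dots\cup\vec G[U_q]\in\cF(\cU(\vec G))$.
\end{enumerate}
\end{prop}

Let $U$ be a window. We write $m=|U|$ and $K=m/\sigma$, and integrate over $U$ with respect to the measure $\mu$ that gives each vertex mass $1/\sigma$. A \emph{tournament matrix} on $U$ is a function $W\colon U^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. Define
\[
t_j(W)=\sigma^{-j}\tr W^j\qquad\text{and}\qquad\Ent(W)=\frac12\iint h(W(x,y)),
\]
where $h(w)=-w\log_2w-(1-w)\log_2(1-w)$.

An oriented graph on $U$ and a partition of $U$ define a tournament matrix, the \emph{density matrix}. Its value on $P\times P'$, for parts $P$ and $P'$, is $\vec e(P,P')/e(P,P')$, or $1/2$ if the denominator vanishes. We need the following form of the weak regularity lemma of Frieze and Kannan~\cite{FK}.

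\begin{lemma}\label{lem:model}
For every $\eta>0$ there is $r$ such that every orientation of a uniform graph on a window $U$ has a partition into at most $r$ parts whose density matrix $W$ satisfies
\begin{equation}\label{eq:cut}
\Big|\vec e(X,Y)-p\sum_{x\in X,\,y\in Y}W(x,y)\Big|\le\eta pm^2\qquad\text{for all }X,Y\subset U.
\end{equation}
\end{lemma}

\begin{proof}
Choose an adjacent ordered pair uniformly at random, and let $J$ indicate that it is an arc. Then $W$ is the conditional expectation of $J$ given the parts containing the two vertices. If $|\mathbb E[(J-W)1_{X\times Y}]|>\eta/4$, then refining the partition by $X$ and $Y$ increases the mean square of $W$ by at least $\eta^2/16$. So after at most $16/\eta^2$ refinements there are no such sets. By uniformity, $e(X\cap P,Y\cap P')=p|X\cap P||Y\cap P'|+o(pm^2)$ for all parts $P,P'$, and~\eqref{eq:cut} follows.
\end{proof}

Given $\eta$, we fix one such partition for each oriented graph in the lemma, and call it, together with $W$, the \emph{model}. There are at most $r^mn^{4r^2}$ possible models on $U$. This is at most $n^{2m}$, and hence $2^{o(m\Delta)}$. Moreover, the number of orientations of a given uniform graph on $U$ with a given model is at most
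\begin{equation}\label{eq:modelcount}
2^{\frac12\sum_{P,P'}e(P,P')h(W(P,P'))}=2^{\sigma\Delta\Ent(W)+o(m\Delta)}.
\end{equation}

\begin{prop}\label{prop:cycles}
If $\eta$ is sufficiently small in terms of $k$, then the following holds with high probability. For every window $U$ such that $G[U]$ is $1$-good, the model of every $\Ck$-free orientation of $G[U]$ satisfies $t_k(W)\le k^{310}$.
\end{prop}

\begin{prop}\label{prop:dense}
Let $W$ be a tournament matrix on a window $U$, with $t_k(W)\le k^{310}$.
\begin{enumerate}[$(i)$]
\item We have $\Ent(W)\le(1+O(\log k/k))K$.
\item For every $\eps>0$ there are $\delta>0$ and $k_0$ such that, if $k\ge k_0$ and $\Ent(W)\ge(1-\delta)K$, then $U$ has a partition $B_1\cup\dots\cup B_q$ with
\[
\sum_{i<j}\int_{B_j\times B_i}W+\sum_i\int_{B_i\times B_i}\big|W-\tfrac12\big|+\sum_i\mu(B_i)\,|\mu(B_i)-2|\le\eps K.
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:lower}
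With high probability, $\log_2D(G,\Ck)\ge(1-o(1))\frac{k-1}{k+2}\,k^{-1/\ell}\,n\Delta$.
\end{prop}

These four propositions are proved in Sections~\ref{sec:split}--\ref{sec:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The lower bound follows from Proposition~\ref{prop:lower}. For the upper bound, fix $\eta$ as in Proposition~\ref{prop:cycles}. For a chain $\cU$, let $\cF(\cU)$ consist of all unions of oriented graphs, one on each window, each of which has a uniform underlying graph and a model with $t_k(W)\le k^{310}$. By~\eqref{eq:modelcount} and Proposition~\ref{prop:dense}$(i)$, no graph has more than $2^{(1+O(\log k/k))n\Delta}$ orientations in $\cF(\cU)$.

By Propositions~\ref{prop:chain}$(i)$ and~\ref{prop:cycles}, with high probability every $\Ck$-free orientation $\vec G$ restricts to a member of $\cF(\cU(\vec G))$. The bound now follows from Proposition~\ref{prop:chain}$(iii)$.
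\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume $\eps<1$. Take $\delta\le\eps/2$ from Proposition~\ref{prop:dense}$(ii)$, applied with $\eps^2/40$. Let $k$ be large, and let $\eta\le\eps/(10K_0^2)$ be as in Proposition~\ref{prop:cycles}. Call a window \emph{poor} if its model has $\Ent(W)<(1-\delta)K$.

Repeat the previous proof, keeping only those members of $\cF(\cU)$ whose poor windows cover more than $\delta n$ vertices. This shows that at most $2^{(1-\delta^2+O(\log k/k))n\Delta}$ orientations have this property. For large $k$, they form an $o(1)$ proportion of all $\Ck$-free orientations, by Proposition~\ref{prop:lower}.

Consider any other orientation, and partition each window that is not poor using Proposition~\ref{prop:dense}$(ii)$. Discard each block $B$ with $|\mu(B)-2|>\eps/2$ or $\int_{B\times B}|W-\frac12|>\eps\mu(B)/6$. These blocks cover at most an $\eps/5$ proportion of the window. Let $V_1,\dots,V_q$ be the remaining blocks in their natural order, and let $V_0$ contain all other vertices. Then $|V_0|\le O(n/k)+\delta n+\eps n/5\le\eps n$, which gives $(i)$.

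Each window contains at most $K$ of the remaining blocks. By~\eqref{eq:cut}, the number of backward arcs between them is at most $\eps^2m\Delta/40+K\eta pm^2\le\eps m\Delta/2$. Together with Proposition~\ref{prop:chain}$(ii)$, this gives $(ii)$. Finally, \eqref{eq:cut} bounds the left-hand side of $(iii)$ by $\eps p\sigma^2/2+\eta pm^2\le\eps ps^2$.
\end{proof}

\section{Splitting an orientation into windows}\label{sec:split}

In this section we prove Proposition~\ref{prop:chain}. Given $m\ge K_0\sigma$, put
\[
K=m/\sigma,\qquad L=L(m)=\min\{K,\Delta^{1/8}\}^{1/15},\qquad a=L^4\sigma,\qquad t=L/p.
\]
Checking the two cases in the minimum separately gives
\begin{equation}\label{eq:param}
K\ge L^{15},\qquad L\ge k^{10},\qquad4\log K\le L^{1/2}.
\end{equation}
We first show that every orientation of a good graph has many directed paths.

\begin{lemma}\label{lem:reach}
Let $\vec H$ be an orientation of an $L$-good graph and let $Y\subset V(H)$. Say that a vertex \emph{reaches} $Y$ if it has at least $t$ out-neighbours in $Y$ in the digraph $\vec H^\ell$.
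\begin{enumerate}[$(i)$]
\item There is $Y^*\subset Y$ with $|Y\setminus Y^*|\le a/2$ such that every vertex $u$ with $d^+_{\vec H}(u,Y^*)\ge\Delta/L$ reaches $Y$.
\item All but at most $a/2$ vertices of $Y$ reach $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=2L^3\Delta$, $Y_0=Y$ and $Y_{i+1}=\{y\in Y_i:d^+(y,Y_i)\ge d\}$. By~\eqref{eq:lowdeg} we have $|Y\setminus Y_\ell|\le5\ell L^3\sigma\le a/2$. Set $Y^*=Y_{\ell-1}$. Part $(ii)$ will follow from $(i)$, applied to the vertices of $Y_\ell$.

Let $u$ be as in $(i)$. We construct disjoint sets $N_0=\{u\}$ and $N_i\subset Y_{\ell-i}$, for $1\le i\le\ell$, such that every vertex of $N_{i+1}$ has an in-neighbour in $N_i$. Their sizes will be $|N_i|=\Delta^i/L$ for $1\le i<\ell$, and $|N_\ell|=L\Delta^\ell=t$.

The set $N_1$ exists by assumption. Given $N_i$ with $1\le i<\ell$, at least $d|N_i|$ arcs go from $N_i$ to $Y_{\ell-i-1}$. By~\eqref{eq:good}, the number of distinct heads of these arcs is at least
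\[
(d-\Delta^{1/2})|N_i|/L\ge(L^2\Delta+2)|N_i|\ge L^2\Delta|N_i|+|N_0\cup\dots\cup N_i|.
\]
So we can choose $N_{i+1}$. Every vertex of $N_\ell$ is the end of a directed path of length $\ell$ from $u$, as required.
\end{proof}

The \emph{weight} of a link $(A,B)$ of $\vec H$ is $p^{|A|+|B|}(1-p)^{v(H)-|A|-|B|}$. This is the probability that a new vertex has neighbourhood $A\cup B$ in $V(H)$.

\begin{lemma}\label{lem:containers}
Let $\vec H$ be an orientation of an $L$-good graph with at most $m$ vertices. One can assign sets $X\supset A$ and $Y\supset B$ to each link $(A,B)$ so that
\begin{enumerate}[$(i)$]
\item no vertex of $X$ reaches $Y$, and $|X\cap Y|\le a/2$;
\item the links have total weight at most $e^{2pa}$;
\item the degenerate links have total weight at most $\exp(-pm/(4L^5))$.
\end{enumerate}
Here a link is \emph{degenerate} if $Z=V(H)\setminus(X\cup Y)$ has size at least $m/L^5$, or if $|A|\ge pm/6$ and $|X|\le m/20$, or if $|B|\ge pm/6$ and $|Y|\le m/20$.
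\end{lemma}

\begin{proof}
Start with $X=Y=V(H)$ and $S=\emptyset$. While some vertex of $X$ reaches $Y$, choose $u\in X$ with the most out-neighbours in $Y$ in $\vec H^\ell$, breaking ties by label. If $u\in A$, add $u$ to $S$ and delete these out-neighbours from $Y$. Otherwise, delete $u$ from $X$.

We always have $S\subset A\subset X$ and $B\subset Y$. Running the procedure with $S$ in place of $A$ gives the same output, so $S$ determines $X$ and $Y$. Part $(i)$ follows from the stopping rule and Lemma~\ref{lem:reach}$(ii)$, applied to $X\cap Y$.

Consider
\[
\Phi=|X|+|Y|-v(H)=|X\cap Y|-|Z|.
\]
This quantity starts at no more than $m$, never increases, and drops by at least $t$ whenever $S$ grows. By Lemma~\ref{lem:reach}$(ii)$, every set of $a$ vertices spans at least $ta/2$ arcs of $\vec H^\ell$. By averaging, every set of $b\ge a$ vertices spans at least $tb^2/(2a)$ such arcs. Hence, while $\Phi\ge a$, each addition to $S$ reduces $\Phi$ by at least $t\Phi/(2a)$. After $j_0=(2a/t)\log K$ additions we therefore have $\Phi\le a$.

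At the end, we thus have both $\Phi\le a-t\max\{|S|-j_0,0\}$ and $\Phi\le a-|Z|$. Averaging these bounds and using $pt/2=L/2\ge\log K$, we obtain
\[
p\Phi+p|Z|/2\le pa+(j_0-|S|)\log K.
\]
Summing over all possible outputs $S$ gives
\begin{equation}\label{eq:master}
\sum_S(2p)^{|S|}e^{p\Phi+p|Z|/2}\le e^{pa}K^{j_0}\sum_{j\ge0}\frac{(2pm/K)^j}{j!}=e^{pa+j_0\log K+2\Delta}\le e^{2pa},
\end{equation}
since $j_0\log K=2pa(\log K)^2/L\le pa/8$ by~\eqref{eq:param}.

The links with a given output $S$ have total weight at most
\[
p^{|S|}\prod_{u\in V(H)\setminus S}\big(1-p+p1_X(u)+p1_Y(u)\big)\le p^{|S|}e^{p\Phi}.
\]
With~\eqref{eq:master}, this proves $(ii)$. It also shows that the links with $|Z|\ge m/L^5$ have total weight at most $e^{2pa-pm/(2L^5)}$.

If each weight is multiplied by $2^{|A|}$, the same calculation gives the bound $(2p)^{|S|}e^{p\Phi+p|X|}$. So the links with $|A|\ge pm/6$ and $|X|\le m/20$ have total weight at most $2^{-pm/6}e^{pm/20}e^{2pa}\le e^{2pa-pm/20}$. The same holds for $B$ and $Y$. Since $pm/L^5\ge L^6pa$, part $(iii)$ follows.
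\end{proof}

Adding vertices one at a time and using $(ii)$, we obtain the following fact.
\begin{enumerate}
\item[$(*)$] Let $U'\subset U$ with $|U|\le m$, and fix $G[U']$ and an orientation of it. Count its $\Ck$-free extensions to $G[U]$, taking the count to be zero unless $G[U]$ is $L$-good. The conditional expectation of this count is at most $\exp(2pa|U\setminus U'|)$.
\end{enumerate}
We can now find the cut.

\begin{lemma}\label{lem:bisect}
With high probability the following holds for every set $U$ of size $m\ge K_0\sigma$ such that $G[U]$ is $L$-good, where $L=L(m)$. Every $\Ck$-free orientation of $G[U]$ admits a partition $U=U_0\cup U_1\cup U_2$ with
\[
|U_0|\le3m/L^5,\qquad|U_1|,|U_2|\ge m/25,\qquad\vec e(U_2,U_1)\le m\Delta/L.
\]
\end{lemma}

\begin{proof}
Fix sets $T'\subset T\subset U$ with $|T|=2|T'|=m/L^5$, and let $H=G[U\setminus T]$. When $H$ is $L$-good, count the ways to choose a $\Ck$-free orientation $\vec H$ and, for each $v\in T'$, a degenerate link of $\vec H$ whose union is $N_G(v)\setminus T$ restricted to $U$. Given $H$, these neighbourhoods are independent. By $(*)$ and Lemma~\ref{lem:containers}$(iii)$, the expected count is at most
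\[
\exp\Big(2pam-\frac{m}{2L^5}\cdot\frac{pm}{4L^5}\Big)=\exp\Big(m\Delta\Big(2L^4-\frac{K}{8L^{10}}\Big)\Big)\le e^{-m\Delta}.
\]
There are at most $(3n)^m$ choices of $(U,T,T')$ for each $m$. So with high probability the count is zero for all of them.

Now consider a $\Ck$-free orientation of an $L$-good graph $G[U]$. By~\eqref{eq:lowdeg}, at least $m/6$ vertices have both in-degree and out-degree at least $pm/5$. Let $T$ consist of $m/L^5$ of them. By uniformity, half of the vertices of $T$ have at most $4p|T|\le pm/30$ neighbours in $T$; let these form $T'$. The link $(A,B)$ in $U\setminus T$ of each $v\in T'$ has $|A|,|B|\ge pm/6$, and one of these links is not degenerate. Its containers satisfy $|X|,|Y|>m/20$ and $|Z|<m/L^5$.

Take $Y^*$ from Lemma~\ref{lem:reach}, applied in $U\setminus T$. Set $U_1=Y^*\setminus X$ and $U_2=X$, and let $U_0$ contain the other vertices of $U$. Then $|U_0|\le|T|+|Z|+a/2\le3m/L^5$ and $|U_1|\ge m/20-a\ge m/25$. No vertex of $X$ reaches $Y$, so each has fewer than $\Delta/L$ out-neighbours in $Y^*$.
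\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Assume the conclusions of Lemmas~\ref{lem:pseudo} and~\ref{lem:bisect}. Given a $\Ck$-free orientation, we process sets recursively, starting with $[n]$. When a set $U$ is reached, apply the first of the following rules that is applicable.
\begin{itemize}
\item If $U$ is the first set on its branch with $|U|\le\Delta^{1/8}\sigma$, \emph{trim} it: replace it by the subset $U'$ from Lemma~\ref{lem:pseudo}.
\item If $|U|>K_0\sigma$, \emph{split} it by Lemma~\ref{lem:bisect}: discard $U_0$, and process $U_1$ and $U_2$, placing $U_1$ before $U_2$.
\item Otherwise, make $U$ a member of the chain.
\end{itemize}
Before trimming we have $L=\Delta^{1/120}\ge2\log^3n$, and after trimming all sets induce $1$-good graphs. So Lemma~\ref{lem:bisect} always applies. A trimmed set has size much larger than $\sigma$, so the final sets are windows and induce $1$-good graphs.

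Along each branch, a split reduces the size by a factor of at least $25/24$. Therefore
\begin{equation}\label{eq:geometric}
\sum_{U\text{ split}}\frac{|U|}{L(|U|)^{1/2}}\le n\sum_{i\ge0}\big(K_0(25/24)^i\big)^{-1/30}+O(n\log n)\Delta^{-1/240}=O(n/k).
\end{equation}
Trimming removes $o(n)$ vertices in total, so $(i)$ and $(ii)$ follow.

For $(iii)$, fix the record of all the splits and trims. The recursion has depth $O(\log n)$, so there are $2^{O(n\log n)}=2^{o(n\Delta)}$ records. We bound the expected number of orientations with this record by exposing and orienting edges in stages, starting inside the windows and working up to $[n]$. The edges inside the windows have at most $N$ admissible orientations.

At a split of a set of size $m$, first expose the edges between $U_1$ and $U_2$. The expected number of their orientations with at most $b=m\Delta/L$ backward arcs is at most
\[
\sum_{j\le b}\frac{(pm^2)^j}{j!}\le\Big(\frac{epm^2}{b}\Big)^b=(eKL)^{m\Delta/L}.
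\]
Then add the vertices of $U_0$. By $(*)$, this contributes a factor of at most $e^{6m\Delta/L}$. By~\eqref{eq:param}, the product of these two factors is at most $\exp(m\Delta L^{-1/2})$. At a trim of a set of size $m$, there are at most $\Delta^{-1/4}m^2$ new pairs. Each contributes a factor $1+p$, for a total of at most $\exp(m\Delta^{7/8})$.

These bounds hold conditionally on all earlier stages and for each orientation chosen there. By~\eqref{eq:geometric}, the expected number of orientations counted in $(iii)$ is at most $N\cdot2^{O(n\Delta/k)}$. Markov's inequality completes the proof.
\end{proof}

\section{Cycles in the model of a window}\label{sec:window}

In this section we prove Proposition~\ref{prop:cycles}. We write $C$ for constants that depend on $k$ but not on $\eta$, and which may change from line to line. Recall that $pm=K\Delta$, where $1\le K\le K_0$.

Let $U$ be a window such that $G[U]$ is $1$-good, and consider a $\Ck$-free orientation of $G[U]$ with model $W$. By uniformity, the set $U^*$ of vertices of degree at most $2pm$ in $G[U]$ has size $m-o(m)$. Put each vertex of $U^*$ in a set $T$ independently with probability $1/k$, and let $U'=U^*\setminus T$. Since $(1-1/k)^{k-1}>1/3$, some outcome satisfies
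\begin{equation}\label{eq:T}
\sum_{x_1\in T}\ \sum_{x_2,\dots,x_k\in U'}W(x_1,x_2)\cdots W(x_k,x_1)\ge\frac{\tr W^k}{3k}-o(m^k).
\end{equation}
Fix such an outcome. Let $\vec H$ be the oriented graph induced on $U'$, and let $R$ be the adjacency matrix of $\vec H^\ell$. Let $W'$ be the restriction of $W$ to $U'$, and put $Q=(pW')^\ell$. The entries of $Q$ are at most $\beta=p^\ell m^{\ell-1}=K^{\ell-1}/\Delta$.

Note that~\eqref{eq:cut} extends by bilinearity from pairs of sets to pairs of vectors with entries in $[0,1]$. Our first claim says that $Q$ does not overestimate $R$.

\begin{claim}\label{cl:paths}
There is a constant $C_1=C_1(k)$ such that
\begin{equation}\label{eq:paths}
f^{\mathsf T}(Q-R)g\le C_1\eta m\Delta^\ell\qquad\text{for all }f,g\in[0,1]^{U'}.
\end{equation}
\end{claim}

\begin{proof}
Let $M$ be the adjacency matrix of $\vec H$. The row and column sums of $M$ and $pW'$ are at most $2pm$. Replacing the factors one at a time and using~\eqref{eq:cut}, we get
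\[
|f^{\mathsf T}(Q-M^\ell)g|\le\ell(2pm)^{\ell-1}\eta pm^2\le C\eta m\Delta^\ell.
\]
Since $M^\ell-R$ is non-negative, it suffices to show that its row sums are $o(\Delta^\ell)$.

Fix $u\in U'$. Let $w_i$ count the directed walks of length $i$ from $u$, and let $N_i$ be the set of vertices at directed distance exactly $i$ from $u$. Choose one shortest path to each vertex of $N_i$. For $i<\ell$ we have $|N_i|\le(2pm)^i\le\Delta^{\ell-3/4}$. So, by~\eqref{eq:good} with $L=1$, the total number of ways to continue a chosen path by one arc is at most
\[
|N_0\cup\dots\cup N_{i+1}|+\Delta^{1/2}|N_i|=|N_{i+1}|+o(\Delta^{i+1}).
\]
Each of the other $w_i-|N_i|$ walks has at most $2pm$ continuations. By induction, $w_i-|N_i|=o(\Delta^i)$ for all $i\le\ell$. The claim follows, since $R(u,y)=1$ for every $y\in N_\ell$.
\end{proof}

For $v\in T$, let $(A_v,B_v)$ be the link of $\vec H$ formed by the out- and in-neighbours of $v$ in $U'$. Write $Q(A,B)=\sum_{x\in A,y\in B}Q(x,y)$.

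\begin{claim}\label{cl:sum}
We have $\sum_{v\in T}Q(A_v,B_v)\ge p^k\tr W^k/(3k)-4\eta(pm)^k$.
\end{claim}

\begin{proof}
Let $M_1$ and $M_2$ be the adjacency matrices of the arcs from $U'$ to $T$ and from $T$ to $U'$, respectively. The left-hand side equals
\[
\tr(M_2QM_1)=\sum_{u\in U'}f_u^{\mathsf T}M_1M_2g_u,
\]
where $f_u$ is row $u$ of $(pW')^{\ell-1}$ and $g_u$ is column $u$ of $pW'$. Their entries are at most $p(pm)^{\ell-2}$ and $p$, respectively. Replace $M_1$, and then $M_2$, by the corresponding submatrix of $pW$. By~\eqref{eq:cut} and the bound on degrees, the sum changes by at most
\[
m\cdot p^2(pm)^{\ell-2}\cdot3pm\cdot\eta pm^2=3\eta(pm)^k.
\]
The result is $p^k$ times the left-hand side of~\eqref{eq:T}.
\end{proof}

The next claim shows that links with large $Q(A,B)$ are unlikely. It uses only~\eqref{eq:paths} and the bound on the entries of $Q$.

\begin{claim}\label{cl:moment}
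If $\eta$ is sufficiently small in terms of $k$ and $\vec H$ satisfies~\eqref{eq:paths}, then
\[
\sum_{(A,B)}p^{|A|+|B|}e^{Q(A,B)}\le e^{3pm},
\]
where the sum is over the links of $\vec H$ with $|A|\le2pm$.
\end{claim}

\begin{proof}
For $y\in U'$, put $g_A(y)=0$ if $R(x,y)=1$ for some $x\in A$, and $g_A(y)=e^{Q(A,\{y\})}$ otherwise. Let $\Psi(A)=p\sum_yg_A(y)$. Summing over $B$ first, we see that the sum in the claim is at most $\sum_Ap^{|A|}e^{\Psi(A)}$.

Suppose that $|A|\le2pm$, so that $g_A\le e^{2pm\beta}\le C$. For $u\notin A$ we have
\[
\Psi(A\cup\{u\})-\Psi(A)=p\sum_yg_A(y)\Big((1-R(u,y))e^{Q(u,y)}-1\Big)\le\zeta(u),
\]
where
\[
\zeta(u)=p\sum_yg_A(y)\big(Q(u,y)+Q(u,y)^2-R(u,y)\big).
\]
Each $\zeta(u)$ is at most $Cpm\beta\le C$. Apply~\eqref{eq:paths} with $f$ the indicator of $\{u:\zeta(u)>0\}$ and $g$ a constant multiple of $g_A$. As $p\Delta^\ell=1$, this gives
\[
\sum_u\max\{\zeta(u),0\}\le C\eta m+Cpm^2\beta^2=C\eta m+o(m).
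\]
For small $\eta$ it follows that $\sum_ue^{\zeta(u)}\le2m$, and hence $\sum_{u\notin A}e^{\Psi(A\cup\{u\})}\le2me^{\Psi(A)}$.

Since $\Psi(\emptyset)\le pm$, induction gives $\sum_{|A|=j}e^{\Psi(A)}\le e^{pm}(2m)^j/j!$ for $j\le2pm$. Multiplying by $p^j$ and summing over $j$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
Fix a window $U$, disjoint sets $U',T\subset U$ and a possible model $W$. These determine $Q$. Count the ways to choose an orientation $\vec H$ of $G[U']$ satisfying~\eqref{eq:paths} and, for each $v\in T$, a link $(A_v,B_v)$ of $\vec H$ with $A_v\cup B_v\subset N_G(v)$ and $|A_v|\le2pm$, so that
\[
\sum_{v\in T}Q(A_v,B_v)\ge5pm^2.
\]
The expected number of orientations of $G[U']$ is at most $(1+p)^{m^2/2}$. By Claim~\ref{cl:moment} and independence, the expected count is at most
\[
(1+p)^{m^2/2}\cdot e^{3pm|T|}\cdot e^{-5pm^2}\le e^{-pm^2}\le e^{-m\Delta}.
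\]
For each $m$ there are at most $(3n^3)^m$ choices of $U$, $U'$, $T$ and $W$. So with high probability the count is zero for all of them.

On this event, Claims~\ref{cl:paths} and~\ref{cl:sum} show that every model in the proposition satisfies
\[
\frac{\Delta^kt_k(W)}{3k}=\frac{p^k\tr W^k}{3k}\le5pm^2+4\eta(pm)^k=(5K^2+4\eta K^k)\Delta^k.
\]
For small $\eta$ this gives $t_k(W)\le18kK^2\le k^{310}$.
\end{proof}

\section{Tournament matrices with few cycles}\label{sec:dense}

In this section we prove Proposition~\ref{prop:dense}. Since $\Ent(W)\le K_0K$, part $(i)$ is trivial for bounded $k$, and we may assume that $k$ is large. We use two known inequalities. The first is Tur\'an's second main theorem on power sums, in the form due to S\'os and Tur\'an~\cite{SoT}; see also~\cite[Chapter~5]{Mo}.

\begin{theorem}\label{thm:turan}
Let $z_1,\dots,z_N$ be complex numbers with $\max_i|z_i|=1$, and let $M\ge0$ be an integer. Then
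\[
\max_{M<j\le M+N}|z_1^j+\dots+z_N^j|\ge\Big(\frac{N}{8e(M+N)}\Big)^N.
\]
\end{theorem}

The second is the bound $h(w)\le(4w(1-w))^{1/\log4}$ of Tops\o e~\cite{To}. It implies that
\begin{equation}\label{eq:topsoe}
h(w)\le\tau^{7/5}\le\tau,\qquad\text{where }\tau=2\sqrt{w(1-w)}.
\end{equation}

We regard $W$ as an integral operator with respect to $\mu$. Let $W_j(x,y)$ be the kernel of its $j$th power, and abbreviate $t_j=t_j(W)=\int W_j(x,x)$. Taking $g(z)=W(x,z)W(z,y)$ and using $W(z,z')+W(z',z)=1$, we obtain
\begin{equation}\label{eq:insert}
W_3(x,y)\ge\iint g(z)W(z,z')g(z')=\tfrac12W_2(x,y)^2.
\end{equation}
This allows us to pass from $k$-cycles to slightly shorter ones.

\begin{lemma}\label{lem:shorter}
For $0\le i\le k-3$ we have $t_{k-i}\le k^{310(i+1)}$.
\end{lemma}

\begin{proof}
Let $3\le j<k$, and write $t_j$ as an integral over closed walks $x_1,\dots,x_j,x_{j+1}=x_1$. First consider the walks with $W_2(x_{i-1},x_{i+1})\le1/K$ for every even $i\le j$. Integrating over the variables with even index first, we see that they contribute at most $K^{\lceil j/2\rceil}K^{-\lfloor j/2\rfloor}\le K$. By cyclic symmetry and~\eqref{eq:insert}, the other walks contribute at most
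\[
jK\iint W_2(x,y)^2W_{j-2}(y,x)\le2jKt_{j+1}.
\]
Thus $t_j\le k^{152}\max\{1,t_{j+1}\}$, and the lemma follows by induction.
\end{proof}

Define symmetric kernels $S_j(x,y)=\sqrt{W_j(x,y)W_j(y,x)}$. This symmetrisation is a standard way to bound the spectral radius of a non-negative matrix from below~\cite{Sc}. For even $q$, the Cauchy--Schwarz inequality applied to a closed walk and its reverse gives
\[
\|S_j\|^q\le\tr S_j^q\le t_{jq},
\]
where $\|\cdot\|$ is the operator norm on $L^2(\mu)$. For $j\in\{1,3\}$, take the largest even $q$ with $jq\le k$. Then $jq\ge k-5$, and Lemma~\ref{lem:shorter} yields
\begin{equation}\label{eq:norm}
\|S_1\|,\ \|S_3\|\le1+O(\log k/k).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:dense}$(i)$]
By~\eqref{eq:topsoe} and~\eqref{eq:norm},
\[
\Ent(W)\le\iint S_1\le K\|S_1\|\le(1+O(\log k/k))K.\qedhere
\]
\end{proof}

For part $(ii)$, order the vertices so that the score $d(x)=\int W(x,y)\,d\mu(y)$ is non-increasing. Replacing each vertex by an interval of length $1/\sigma$, we identify $U$ with $[0,K]$. The next lemma bounds the total length of the backward arcs. It is a weighted version of the fact that tournaments with few directed triangles are nearly transitive (see Fox and Sudakov~\cite{FS}), and it uses the classical formula for the number of triangles in terms of scores.

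\begin{lemma}\label{lem:length}
We have $\Lambda:=\iint_{x<y}(y-x)W(y,x)\le16K$.
\end{lemma}

\begin{proof}
By~\eqref{eq:insert} and~\eqref{eq:norm}, $t_4=\iint S_2(x,y)^2\le2\iint S_3\le3K$.

Next, integrate the identity
\[
abc+(1-a)(1-b)(1-c)=1-a(1-c)-b(1-a)-c(1-b)
\]
with $a=W(x,y)$, $b=W(y,z)$ and $c=W(z,x)$. This gives $2t_3=K^3-3\int d^2$. Put $d_0(x)=K-x$ and $\psi=d_0+d$, and observe that
\[
d_0(x)-d(x)=\int_x^KW(y,x)\,dy-\int_0^xW(x,y)\,dy.
\]
Since $\psi(x)-\psi(y)\ge y-x$ for $x<y$, we obtain
\[
\tfrac23t_3=\int(d_0-d)\psi=\iint_{x<y}W(y,x)\big(\psi(x)-\psi(y)\big)\ge\Lambda.
\]
Every closed walk has a backward step. Hence, using~\eqref{eq:insert} again,
\[
\Lambda\le2\iint_{x<y}W(y,x)W_2(x,y)\le\iint_{x<y}W(y,x)\big(1+W_2(x,y)^2\big)\le\iint_{x<y}W(y,x)+2t_4.
\]
The last integral is at most $2K+\Lambda/2$, as we see by treating the pairs with $y-x\le2$ separately. So $\Lambda\le4K+4t_4\le16K$.
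\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}$(ii)$]
Choose $\xi$ small in terms of $\eps$, then $\delta$ small in terms of $\xi$, and then $k$ large. We cut $U$ into intervals of bounded length, construct a potential on each, and take the blocks to be level sets of the potential.

\smallskip\noindent\emph{Cutting into intervals.}
Cut $[0,K]$ at the points of a uniformly random translate of $\delta^{-2}\mathbb Z$. Two points at distance $u$ are separated with probability $\min\{1,\delta^2u\}\le\delta\sqrt u$. For all $\lambda\ge0$ we have $h(b)\le b\lambda+\log_2(1+2^{-\lambda})\le b\lambda+2^{1-\lambda}$. Taking $\lambda=\sqrt u$ and using Lemma~\ref{lem:length}, we find a translate for which
\begin{equation}\label{eq:between}
\iint_{x<y\text{ separated}}\big(W(y,x)+h(W(y,x))\big)\le(\delta^2+\delta)\Lambda+\delta K\int_0^\infty\sqrt u\,2^{1-\sqrt u}\,du=O(\delta K).
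\end{equation}
Moving each cut to an endpoint of a vertex changes the left-hand side by $o(1)$. We may therefore assume that each resulting interval $I$ is a set of vertices, with $\mu(I)\le2\delta^{-2}$.

\smallskip\noindent\emph{Constructing the potential.}
Let $W_I$ be the restriction of the operator $W$ to $I$. We claim that its spectral radius $\rho$ is at most $1+\delta$. Its eigenvalues satisfy $\sum|\lambda_i|^2\le\mu(I)^2\le4\delta^{-4}$, by Schur's inequality. Suppose that $\rho\ge1$, and let $N\le4\delta^{-4}$ be the number of eigenvalues of modulus at least $1$. The other eigenvalues contribute at most $4\delta^{-4}$ in absolute value to $\tr W_I^j$, for any $j\ge2$. By Theorem~\ref{thm:turan}, some $j$ with $k-N<j\le k$ satisfies
\[
\rho^j(8ek)^{-N}\le\tr W_I^j+4\delta^{-4}\le t_j+4\delta^{-4}.
\]
Lemma~\ref{lem:shorter} now gives $\rho^{k-N}\le k^{O(\delta^{-4})}$, which proves the claim for large $k$.

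It follows that the series $f=\sum_{j\ge0}(1+2\delta)^{-j}W_I^j1$ converges, and that $f\ge1$ and $W_If\le(1+2\delta)f$. Put $\theta=\log f$ on $I$, and write $\varphi(x,y)=\theta(x)-\theta(y)$. Then $\int_{I\times I}We^{-\varphi}\le(1+2\delta)\mu(I)$. Let $\mathcal P$ be the union of the squares $I\times I$. By symmetry,
\begin{equation}\label{eq:potential}
\int_{\mathcal P}\big(We^{-\varphi}+(1-W)e^{\varphi}\big)\le2(1+2\delta)K.
\end{equation}
In particular, the pairs in $\mathcal P$ with $|\varphi|\le1$ have measure at most $6K$.

\smallskip\noindent\emph{Using the entropy.}
By~\eqref{eq:between} and our assumption on $\Ent(W)$, we have $\int_{\mathcal P}h(W)\ge2K-O(\delta K)$. Subtracting this from~\eqref{eq:potential} gives
\begin{equation}\label{eq:gamma}
\int_{\mathcal P}\gamma(W,\varphi)=O(\delta K),
\end{equation}
where, with $\tau$ as in~\eqref{eq:topsoe},
\[
\gamma(w,\varphi)=we^{-\varphi}+(1-w)e^{\varphi}-h(w)=\Big(\sqrt{we^{-\varphi}}-\sqrt{(1-w)e^{\varphi}}\Big)^2+\tau-h(w).
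\]
By~\eqref{eq:topsoe}, the function $\gamma$ is non-negative and vanishes only at $(1/2,0)$. We claim that there is $c=c(\xi)\in(0,1)$ such that
\begin{align}
|w-\tfrac12|&\le\xi+\gamma(w,\varphi)/c&&\text{if }|\varphi|\le1,\label{eq:near}\\
1-w+h(w)&\le\gamma(w,\varphi)/c&&\text{if }\varphi\ge\xi.\label{eq:far}
\end{align}
The first bound follows by compactness. So does the second when $w\le0.99$, since $\gamma$ then tends to infinity uniformly as $\varphi\to\infty$. When $w>0.99$, it follows from $\gamma\ge\tau-\tau^{7/5}\ge\tau/3$ and $1-w+h(w)\le2\tau$. We take $\delta\le c\xi$.

\smallskip\noindent\emph{Choosing the blocks.}
Cut the real line at the points of a random translate of $\mathbb Z$. The blocks are the non-empty preimages under $\theta$, within each $I$, of the resulting unit intervals. Order them first by $I$, and then by decreasing $\theta$. A pair in $\mathcal P$ with $|\varphi|<\xi$ is separated with probability at most $\xi$. So we may choose the translate for which the separated pairs of this kind have measure at most $6\xi K$. By~\eqref{eq:between}, \eqref{eq:gamma} and~\eqref{eq:far},
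\begin{equation}\label{eq:blocks1}
\sum_{i<j}\int_{B_j\times B_i}\big(W+h(W)\big)=O(\xi K).
\end{equation}
Pairs in the same block have $|\varphi|\le1$, so~\eqref{eq:gamma} and~\eqref{eq:near} give
\begin{equation}\label{eq:blocks2}
\sum_i\int_{B_i\times B_i}|W-\tfrac12|=O(\xi K).
\end{equation}

It remains to control the sizes of the blocks. Since $h\le1$, the bound on $\Ent(W)$ and~\eqref{eq:blocks1} imply that
\[
\sum_i\big(\mu(B_i)^2-2\mu(B_i)\big)\ge-O(\xi K).
\]
On the other hand, $S_1\ge\frac12-|W-\frac12|$, and $\int_{B\times B}S_1\le(1+\xi)\mu(B)$ by~\eqref{eq:norm}. Hence every block $B$ satisfies
\[
\mu(B)^2-2\mu(B)\le2\xi\mu(B)+2\int_{B\times B}|W-\tfrac12|.
\]
By~\eqref{eq:blocks2}, the positive terms of the sum above total $O(\xi K)$, and therefore so do the absolute values of all its terms. Together with~\eqref{eq:blocks1} and~\eqref{eq:blocks2}, this completes the proof.
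\end{proof}

\section{The lower bound}\label{sec:lower}

We finish by making the construction in Section~\ref{sec:outline} rigorous.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $d=k^{-1/\ell}\Delta$ and $b=2kd/((k+2)p)$. We expose and orient $G(b,p)$ one vertex at a time. Let $\vec H$ be the current oriented graph, and let $v$ be the next vertex. Call a neighbour $u$ of $v$ \emph{forced} if $\vec H^\ell$ has an arc to $u$ from another neighbour of $v$. Direct the edges to forced neighbours away from $v$, and direct each other edge at $v$ by tossing a fair coin. This creates no $\Ck$, because the vertex preceding $v$ on such a cycle would be forced.

If some in-degree exceeds $d$, we say that the process \emph{fails}, and we direct every subsequent edge towards its later endpoint. This creates no further directed cycles.

Before failure, a vertex $u$ has at most $d^\ell$ in-neighbours in $\vec H^\ell$. So, given the past and given that $uv$ is an edge, $u$ is forced with probability at most $pd^\ell=1/k$. Thus each later vertex sends an arc to $u$ with conditional probability at most $p(k+1)/(2k)$. Arcs to $u$ from earlier vertices arise only from coin tosses. The in-degree of $u$ up to the time of failure is therefore dominated by a binomial variable with mean $d(k+1)/(k+2)$. As $b\le2\Delta^{\ell+1}$, Chernoff's inequality shows that the process fails with probability $o(1)$.

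It follows that the expected number of coin tosses is at least $(1-1/k-o(1))pb^2/2$. Given the graph, different sequences of tosses produce different orientations. The conditional expectation of the number of tosses is therefore the entropy of the resulting orientation, which is at most $\log_2D(G(b,p),\Ck)$. Hence
\[
\mathbb E\big[\log_2D(G(b,p),\Ck)\big]\ge(1-o(1))\frac{k-1}{k+2}\,db.
\]

Now divide $[n]$ into $\lfloor n/b\rfloor$ blocks of size $b$ and a remainder. Directing all edges outside the blocks forwards shows that $\log_2D(G,\Ck)$ is at least the sum of $\lfloor n/b\rfloor$ independent copies of $\log_2D(G(b,p),\Ck)$. Each copy is at most the number of edges in its block, and so has second moment $O(p^2b^4)$. Since $n/b\to\infty$, the proposition follows from Chebyshev's inequality.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:count} identifies the leading constant only in the limit $k\to\infty$. One can guess the next term by treating the $k$-cycles inside a block as independent constraints and optimising the size of the blocks. This calculation, which we have not made rigorous, suggests the following.

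\begin{conj}
For every $k\ge3$ there is a constant $c_k$ such that, if $n^{-1+1/(k-1)}\ll p\ll(\log n)^{-(k-2)}$, then with high probability $\log_2D(G(n,p),\Ck)=(c_k+o(1))np^{-1/(k-2)}$. Moreover, as $k\to\infty$,
\[
c_k=1-\frac{1-\log(2\log2)}{k}+o\Big(\frac1k\Big).
\]
\end{conj}

Our arguments do not cover $k=3$, where Lemma~\ref{lem:reach} fails. They also do not cover $p>(\log n)^{-400k}$, which includes the range in which the $n\log n$ term dominates. Finally, Theorem~\ref{thm:structure} says nothing about the arcs at the exceptional set $V_0$. We expect that its vertices can be inserted into the order while creating only $O(\eps np^{-1/(k-2)})$ further backward arcs. It would also be interesting to know whether blocks form for small $k$, and in particular for triangles.

\begin{thebibliography}{99}

\bibitem{AKMP} P.~Allen, Y.~Kohayakawa, G.~O.~Mota and R.~F.~Parente, \emph{On the number of orientations of random graphs with no directed cycles of a given length}, Electron. J. Combin. \textbf{21} (2014), Paper 1.52.

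\bibitem{AY} N.~Alon and R.~Yuster, \emph{The number of orientations having no fixed tournament}, Combinatorica \textbf{26} (2006), 1--16.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BJS} M.~Buci\'c, O.~Janzer and B.~Sudakov, \emph{Counting $H$-free orientations of graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023), 79--95.

\bibitem{CCM} M.~Campos, M.~Collares and G.~O.~Mota, \emph{Counting orientations of random graphs with no directed $k$-cycles}, arXiv:2209.03339.

\bibitem{CGKN} T.~F.~N.~Chan, A.~Grzesik, D.~Kr\'al' and J.~A.~Noel, \emph{Cycles of length three and four in tournaments}, J. Combin. Theory Ser. A \textbf{175} (2020), 105276.

\bibitem{CKMM} M.~Collares, Y.~Kohayakawa, R.~Morris and G.~O.~Mota, \emph{Counting restricted orientations of random graphs}, Random Structures Algorithms \textbf{56} (2020), 1016--1030.

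\bibitem{Er} P.~Erd\H{o}s, \emph{Some new applications of probability methods to combinatorial analysis and graph theory}, Congr. Numer. \textbf{10} (1974), 39--51.

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Unavoidable patterns}, J. Combin. Theory Ser. A \textbf{115} (2008), 1561--1569.

\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{KLR} Y.~Kohayakawa, T.~\L uczak and V.~R\"odl, \emph{On $K^4$-free subgraphs of random graphs}, Combinatorica \textbf{17} (1997), 173--213.

\bibitem{LM} N.~Linial and A.~Morgenstern, \emph{On the number of 4-cycles in a tournament}, J. Graph Theory \textbf{83} (2016), 266--276.

\bibitem{Mo} H.~L.~Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conference Series in Mathematics 84, Amer. Math. Soc., 1994.

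\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{Sc} A.~J.~Schwenk, \emph{Tight bounds on the spectral radius of asymmetric nonnegative matrices}, Linear Algebra Appl. \textbf{75} (1986), 257--265.

\bibitem{SoT} V.~T.~S\'os and P.~Tur\'an, \emph{On some new theorems in the theory of Diophantine approximations}, Acta Math. Acad. Sci. Hungar. \textbf{6} (1955), 241--255.

\bibitem{To} F.~Tops\o e, \emph{Bounds for entropy and divergence for distributions over a two-element set}, J. Inequal. Pure Appl. Math. \textbf{2} (2001), no.~2, Article 25.

\end{thebibliography}

\end{document}
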